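\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dv}{\mathfrak{d}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ii}{\mathrm{i}}

\title{\bf An Exact and Asymptotically Most Powerful\\ Two-Sample Test in High Dimensions}
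\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the problem of testing whether two Gaussian samples have the same mean, when their common covariance matrix is unknown and the dimension $p$ exceeds the sample size $n$. We construct a test whose level is exact for every covariance matrix, and compute its asymptotic power against a shift with uniformly distributed direction. We then prove that no test has greater asymptotic power on average over the eigenvectors of the covariance matrix, even if it is told the eigenvalues. The only spectral assumption allows $p/n$ to diverge at any rate, polynomial decay of any order, and a positive fraction of arbitrarily large spikes. Relative to the new test, the random projection test of Lopes, Jacob and Wainwright has efficiency at most $3/5$ whenever the projection dimension is proportional to $n$ and exceeds the number of spikes allowed. In a spiked model, the projection test, the Chen--Qin test and every ridge-regularized Hotelling test have efficiency $O(n/p)$.
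\end{abstract}

\section{Introduction}

In genomics and imaging, two groups of subjects are often compared on many more variables than there are subjects. The basic model has independent samples $X_1,\dots,X_{n_1}$ from $N(\mu_1,\Sigma)$ and $Y_1,\dots,Y_{n_2}$ from $N(\mu_2,\Sigma)$ in $\R^p$, with $\Sigma\succ0$ unknown, and asks for a test of
\begin{equation}\label{problem}
\mathbf H_0:\mu_1=\mu_2\quad\text{versus}\quad \mathbf H_1:\mu_1\ne\mu_2 .
\end{equation}
The pooled sample covariance matrix $\widehat\Sigma$ has $n:=n_1+n_2-2$ degrees of freedom. Hotelling's $T^2$ requires its inverse, which does not exist when $p>n$.

The first remedies discarded the correlations. Bai and Saranadasa (BS) \cite{BS} and Chen and Qin (CQ) \cite{CQ} used the identity in place of $\widehat\Sigma$, and Srivastava and Du (SD) \cite{SD} used its diagonal. Lopes, Jacob and Wainwright \cite{LJW} applied $T^2$ after a Gaussian random projection (RP) to $k<n$ dimensions. Their test has exact level. They found its asymptotic power and, for a shift with uniformly distributed direction, gave sufficient conditions for it to beat CQ and SD. Tests that combine many projections appear in \cite{Thulin,RAPTT,CRPT}.

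A second line of work regularizes the spectrum of $\widehat\Sigma$. Ridge regularization was proposed in \cite{CPPW}. Li et al.\ \cite{LAPPW} chose the ridge parameter to maximize local power, and Li, Aue and Paul \cite{LAP} treated analytic functions of $\widehat\Sigma$. Both papers take $p/n$ and $\Sigma$ to be bounded. The work closest to ours is that of Robinson and Latimer \cite{RL}, who find the best nonlinear shrinkage function, express it through Hilbert transforms, and estimate it. Their main theorems assume $p/n\to\phi\in(0,1)$ and a regular spectrum, with the singular case $\phi>1$ left to a separate discussion. In all of this work, optimality is relative to a chosen family of statistics. To our knowledge, the greatest power available to an arbitrary test has not been determined for $p>n$.

In this paper we determine that power in the average-case framework of \cite{LJW}, and attain it with an explicit test of exact level. The test has asymptotic power
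\[
\Phi\Big(-z_{1-\alpha}+\frac{n_1n_2}{n_1+n_2}\,\|\mu_1-\mu_2\|^2\sqrt{\I(\Sigma)}\Big),
\]
where $\I(\Sigma)$ is an explicit integral against the Mar\v cenko--Pastur law of $\Sigma$. The same expression bounds the power of every competitor, averaged over the eigenvectors of $\Sigma$. Thus, under our spectral assumption, the conditional comparisons of \cite{LJW} are replaced by an optimality theorem, which also covers all ridge and shrinkage tests.

Several ingredients are borrowed. Exact calibration by rotational symmetry is due to L\"auter \cite{Lauter} and Langsrud \cite{Langsrud}. Building weights from a smoothed Stieltjes transform follows Ledoit and Wolf \cite{LW} and \cite{RL}. Our protection against large shifts is a form of power enhancement \cite{FLY}. The link between sketching and ridge regularization is known \cite{LPJBT}, and our integration by parts is the usual one from Malliavin calculus \cite{Nualart}. The main new steps are a proof that the exact score of the Gram matrix is asymptotically given by a continuous function of its eigenvalues, and a differential inequality that bounds a whole power curve by the null law of this score.

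Section~\ref{sec:method} motivates and defines the test. Section~\ref{sec:main} contains the power function (Theorem~\ref{thm:power}), the matching upper bound (Theorem~\ref{thm:opt}), and the efficiency comparisons (Theorem~\ref{thm:are}). The appendices prove the supporting propositions.

\paragraph{Notation.} Put $\delta:=\mu_1-\mu_2$, $\tilde n:=n_1n_2/(n_1+n_2)$, $N:=n+1$, $\gamma:=N/p$ and $L:=\log N$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_p$. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}:=\Phi^{-1}(1-\alpha)$ for a fixed $\alpha\in(0,1)$. We use $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\C^+$ for the open upper half-plane. Scalars added to matrices are multiples of the identity. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\alpha$, on the constants in (\textbf{A}) below, and on any fixed $z\in\C^+$. For a random variable or matrix $\xi$, we write $\xi\prec y$ if for each fixed $j\ge1$ we have $(\E\|\xi\|^{jL})^{1/(jL)}\le C_jy$ for large $n$. This relation is preserved by sums, products and conditional expectations, and it implies $\P(\|\xi\|>Cy)\le1/N$.

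\section{Spectral score method}\label{sec:method}

Throughout, $p\ge N\ge8$. Multiply the data matrix on the right by an orthogonal matrix whose first column is the normalized contrast between the groups and whose last column is constant. This produces a multiple of the grand mean and, independently, the $p\times N$ matrix
\begin{equation}\label{model}
\Z=[Z,W]=\Sigma^{1/2}\X+\theta e^\top,\qquad \theta:=\sqrt{\tilde n}\,\delta .
\end{equation}
Here $Z=\sqrt{\tilde n}(\bar X-\bar Y)$, $WW^\top=n\widehat\Sigma$, the entries of $\X$ are i.i.d.\ $N(0,1)$, and $e$ is the first coordinate vector of $\R^N$. Let $G:=\Z^\top\Z$, with eigenvalues $\ell_1<\dots<\ell_N$ and unit eigenvectors $v_i$, and put $u_i:=e^\top v_i$.

\subsection{Intuition for the spectral score method}

Under $\mathbf H_0$, the law of $\Z$ is invariant under rotations on the right. Hence $(u_i^2)$ is independent of the eigenvalues, and has the law of the squared coordinates of a uniform unit vector. Any statistic $\sum_ih_iu_i^2$ whose weights depend only on the eigenvalues can therefore be calibrated exactly. It remains to choose the weights.

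The eigenvalues of $G$ are described by the Mar\v cenko--Pastur law $\rho$. This is the probability measure on $[0,\infty)$ whose Stieltjes transform $\m(w)=\int(\ell-w)^{-1}d\rho(\ell)$ is the unique solution in $\C^+$ of
\begin{equation}\label{MP}
w=-\frac1{\m}+\sum_{j=1}^p\frac{\lambda_j}{1+N\lambda_j\m},\qquad w\in\C^+ ;
\end{equation}
see \cite{SB}. We will show that a weak shift in a random direction moves $e^\top(G-w)^{-1}e$ by about $\|\theta\|^2\{\gamma w\m^3-(1-\gamma)\m^2\}$. The expression in braces is the Stieltjes transform of $h(\ell,\m(\ell))\,d\rho(\ell)$, where $\m(\ell)$ is the boundary value of $\m$ and
\[
h(\ell,m):=\gamma\ell\,\{3(\Re m)^2-(\Im m)^2\}-2(1-\gamma)\Re m .
\]
So the weights $f(\ell_i)$ yield a signal $\|\theta\|^2\int fh\,d\rho$ against a variance of $2\operatorname{Var}_\rho(f)/N$. The best choice is $f=h$, and its squared signal-to-noise ratio is $\|\theta\|^4$ times
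\begin{equation}\label{info}
\I(\Sigma):=\frac N2\int h(\ell,\m(\ell))^2\,d\rho(\ell).
\end{equation}

\subsection{Formal testing procedure}

Let $k_0:=\lfloor N/L\rfloor$ and $d:=\ell_{2k_0}-\ell_{k_0}$. We estimate the weights by
\begin{equation}\label{weights}
\hat h_i:=h\Big(\ell_i,\ \frac1N\sum_{k=1}^N\frac1{\ell_k-\ell_i-\ii d/L}\Big)\,\mathbf 1\{|\ell_i-\ell_{k_0}|\le dL^2\}.
\end{equation}
If these are all equal, we use $\hat h_i:=\ell_i$ instead. Define
\[
T:=\sum_{i=1}^N\hat h_iu_i^2,\qquad T_{\rm KS}:=\max_{j\le N}\Big|\sum_{i\le j}u_i^2-\frac jN\Big| .
\]
The weights are tuned to weak shifts, and $T_{\rm KS}$ is included to catch strong ones. For a uniform unit vector $u$ and fixed weights, choose $t_{\rm KS}$ so that $\P(T_{\rm KS}>t_{\rm KS})=\alpha L^{-1/4}$. Then choose $t_\alpha$ so that $\P(T>t_\alpha\text{ or }T_{\rm KS}>t_{\rm KS})=\alpha$. Both choices are possible because the two statistics have continuous laws.
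\begin{equation*}\tag{$\star$}
\boxed{\begin{aligned}
&\text{1. Diagonalize the $N\times N$ matrix $G$, and compute the weights \eqref{weights}.}\\
&\text{2. Compute $T$, $T_{\rm KS}$ and their critical values $t_\alpha$, $t_{\rm KS}$.}\\
&\text{3. Reject $\mathbf H_0$ if $T>t_\alpha$ or $T_{\rm KS}>t_{\rm KS}$.}
\end{aligned}}
\end{equation*}
Conditioning on the eigenvalues shows that ($\star$) has level exactly $\alpha$ for every $\Sigma\succ0$. The statistics cost $O(n^2p)$ operations, and the critical values can be found by simulating uniform unit vectors.

\section{Main results and their consequences}\label{sec:main}

We consider a sequence of problems with $n\to\infty$, and make one assumption on the covariance matrix.

\medskip
\noindent(\textbf{A}) There are constants $0<a<1<b$ and $C_0$ such that
\[
N\lambda_{\lceil aN\rceil}^2\le C_0V,\qquad\text{where}\quad V:=\sum_{j>bN}\lambda_j^2 .
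\]

\noindent This forces $p>bN$, and it excludes a collapse of the spectrum near index $N$. It holds, for suitable constants, whenever $\lambda_{\lceil aN\rceil}\lesssim\lambda_{\lceil b'N\rceil}$ for some $b'>1$. It places no upper bound on $p$, on the condition number, or on the largest $\lceil aN\rceil-1$ eigenvalues.

\subsection{Asymptotic power function}

Let $\beta(\delta,\Sigma)$ be the exact power of ($\star$). As in \cite{LJW}, the direction of the shift is uniformly distributed. Its length $R=R_n\ge0$ is arbitrary, and we put
\[
\beta^*(R,\Sigma):=\Phi\big(-z_{1-\alpha}+\tilde nR^2\sqrt{\I(\Sigma)}\big).
\]

\begin{theorem}\label{thm:power}
Assume (\textbf{A}), and let $\delta$ be uniform on the sphere of radius $R$. Then $\I(\Sigma)\asymp1/V$, and
\[
\E_\delta\,\big|\beta(\delta,\Sigma)-\beta^*(R,\Sigma)\big|\to0 .
\]
\end{theorem}

\noindent\textbf{Remarks.} No local alternative is assumed, and the formula is accurate for all but a vanishing fraction of directions. Power becomes nontrivial when $\|\delta\|^2\asymp\sqrt V/\tilde n$. For CQ the corresponding scale is $\|\Sigma\|_F/\tilde n$, so ($\star$) removes the contribution of the leading eigenvalues.

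\subsection{Optimality among all tests}

\begin{theorem}\label{thm:opt}
Assume (\textbf{A}). Consider any sequence of tests for \eqref{problem}, possibly randomized and possibly depending on $R$ and $\lambda_1,\dots,\lambda_p$. Suppose that its rejection probability is at most $\alpha+o(1)$, uniformly over $\mu_1=\mu_2$ and over the covariance matrices $O\Sigma O^\top$ with $O$ orthogonal. Let $\bar\beta(\mu)$ be its average power when $(n_1\mu_1+n_2\mu_2)/(n_1+n_2)=\mu$, the shift is uniform on the sphere of radius $R$, and the covariance is $O\Sigma O^\top$ for an independent Haar matrix $O$. Then
\[
\inf_\mu\bar\beta(\mu)\le\beta^*(R,\Sigma)+o(1).
\]
\end{theorem}

\noindent\textbf{Remarks.} The average power of ($\star$) does not depend on $\mu$ or $O$, so Theorem~\ref{thm:power} shows that the bound is attained. Ignorance of the spectrum therefore costs nothing asymptotically.

If a competitor is invariant under common translations and rotations of the observations, then $\mu$ and $O$ play no role, and ($\star$) is asymptotically at least as powerful at every $\Sigma$ satisfying (\textbf{A}). This applies to any valid test based on the BS or CQ statistic, on one or many Gaussian projections, or on spectral shrinkage, however it is tuned. A coordinate-dependent test such as SD can do better for particular eigenvectors, but not on average over them.

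\subsection{The score of the Gram matrix}\label{sec:score}

We now state the tools behind these theorems, and then prove them. By invariance, we may take $\Sigma$ diagonal and $V=1$. Define
\begin{gather*}
j_0:=\lceil aN\rceil,\qquad t:=\sum_{j>j_0}\lambda_j,\qquad \tau:=\frac{t\sqrt N}p,\qquad x_i:=\frac{\ell_i-t}{\sqrt N},\qquad \hat g_i:=\sqrt N\,\hat h_i,\\
\Res(z):=\Big(\frac{G-t}{\sqrt N}-z\Big)^{-1},\qquad \hat m(z):=\frac{\tr\Res(z)}N,\qquad r(z):=e^\top\Res(z)e .
\end{gather*}
Assumption (\textbf{A}) gives $\sum_{j>j_0}\lambda_j^2\lesssim1$, so $t\lesssim\sqrt p$ and $\tau\lesssim1$. For a vector of weights $f$, let
\[
\T[f]:=\frac{\sqrt N}2\sum_if_i\Big(u_i^2-\frac1N\Big),
\]
with $f_i=f(x_i)$ when $f$ is a function. Put $A:=\|\theta\|^2=\tilde nR^2$. We write $\P_\theta$ for the law of \eqref{model}. Quantities marked by $\theta$ and by $0$ are computed from the same $\X$, with and without the shift.

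The first proposition describes the eigenvalues and the estimated weights. It is proved in Appendix~\ref{app:spectrum}.

\begin{proposition}\label{prop:spectrum}
Every subsequence has a further subsequence along which $\gamma\to\gamma_\infty$, $\tau\to\tau_\infty$, and the following hold for some nonzero finite measure $\rho_\infty$ with a bounded density and some $g\in C_0(\R)$.

(a) Let $m$ be the Stieltjes transform of $\rho_\infty$, and $q(z):=1-\gamma_\infty-(\gamma_\infty z+\tau_\infty)m(z)$. Then
\[
s(z):=\int\frac{g\,d\rho_\infty}{x-z}=-m(z)^2q(z),\qquad\int g\,d\rho_\infty=0,\qquad \I(\Sigma)\to\sigma^2:=\frac12\int g^2d\rho_\infty>0 .
\]

(b) There are events $\mathcal E_n$, determined by the eigenvalues, with $\inf_\theta\P_\theta(\mathcal E_n)\to1$. Uniformly on $\mathcal E_n$, we have $\max_i|\hat g_i-g(x_i)|\to0$, and $N^{-1}\sum_if(x_i)\to\int f\,d\rho_\infty$ for each $f\in C_0(\R)$.
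\end{proposition}

In particular $\I(\Sigma)\asymp1/V$. It suffices to prove Theorems~\ref{thm:power} and~\ref{thm:opt} along such a subsequence, which we now fix. Define the null score of $G$ by
\[
S:=\E_0[\tilde S\mid G],\qquad \tilde S:=\frac1{2p}\sum_{j=1}^p\frac{\X_{j1}^2-1}{\lambda_j}.
\]
The variance of $\tilde S$ can be arbitrarily large. The next result, which is the core of the paper, says that $S$ is nevertheless close to $\T[g]$. It is proved in Appendix~\ref{app:score}.

\begin{proposition}\label{prop:score}
We have $S=\frac{\sqrt N}2\sum_ig_iu_i^2$, where the $g_i$ are functions of the eigenvalues. With $\bar g:=N^{-1}\sum_ig_i$, they satisfy under $\P_0$
\[
\max_i|g_i|\prec1,\qquad \E_0\,\bar g^2\lesssim N^{-2},\qquad \E_0\,\frac1N\sum_i(g_i-g(x_i))^2\to0 .
\]
\end{proposition}

By Lemma~\ref{lem:sphere} in Appendix~\ref{app:ineq}, it follows that $S$ is bounded in $L^2(\P_0)$ and converges in law to $N(0,\sigma^2)$. The third proposition, proved in Appendix~\ref{app:shift}, measures the effect of the shift.

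\begin{proposition}\label{prop:shift}
Fix $z\in\C^+$, and let $\theta$ be uniform on the sphere $\|\theta\|^2=A$, for any sequence $A=A_n$. Then $r_0=m(z)+o_P(1)$, $r_0-\hat m_\theta=O_P(N^{-1/2})$, $|\hat m_\theta-\hat m_0|\lesssim1/N$, and
\[
\sqrt N\,(1/r_\theta-1/r_0)=A\,q(z)+o_P(1+A).
\]
\end{proposition}

The score describes an infinitesimal shift. The following lemma shows that it also controls shifts of finite size.

\begin{lemma}\label{lem:ode}
Let $\psi(G)$ take values in $[0,1]$, and let $\pi(A)$ be its mean when $\theta$ is uniform on the sphere $\|\theta\|^2=A$. For each $A>0$ there is a function $\psi_A(G)$ with values in $[0,1]$ such that
\begin{equation}\label{ode}
\pi'(A)=\E_0[S\psi_A],\qquad |\E_0\psi_A-\pi(A)|\le CA/p .
\end{equation}
Moreover, for large $n$, the function $y:=(\pi+N^{-1/2})/2$ satisfies
\begin{equation}\label{contig}
\sqrt{1-\log y(A)}\ge\sqrt{1-\log y(0)}-CA,\qquad 0\le A\le L^{1/4}.
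\end{equation}
\end{lemma}

\begin{proof}
The function $\theta\mapsto\E\psi(G_\theta)$ is a Gaussian convolution, and its Laplacian is $2p\,\E[\tilde S\psi(G_\theta)]$. By the divergence theorem, the derivative in $A$ of its spherical mean is $1/(2p)$ times the mean of its Laplacian over the ball $\|\theta\|^2\le A$. Hence $\pi'(A)=\E[\tilde S\psi_A]$, where $\psi_A$ is the average of $\psi(G_\theta)$ over this ball with $\X$ fixed. This average is unchanged by left rotations of $\Sigma^{1/2}\X$, so it is a function of $G_0$. We may therefore replace $\tilde S$ by $S$. In particular $|\pi'|\le C$. Also, $\E_0\psi_A$ is the mean of $\pi(\|\theta\|^2)$ over the ball, where $A-\|\theta\|^2$ has mean $2A/(p+2)$. This proves \eqref{ode}.

For $A\le L^{1/4}$ we get $\E_0\psi_A\le2y$. Write $S=\frac{\sqrt N}2\bar g+\T[(g_i)]$. The first term has $L^1$ norm at most $CN^{-1/2}\le2Cy$. By Proposition~\ref{prop:score} and Lemma~\ref{lem:sphere}, the second has $L^\nu$ norm at most $C\sqrt\nu$ for $1\le\nu\le L$. H\"older's inequality with $\nu=1-\log y$ gives $y'\le Cy\sqrt{1-\log y}$, which integrates to \eqref{contig}.
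\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:opt}.} We first reduce to tests based on $G$. Give $\mu$ the prior $N(0,\varsigma I)$. For large enough $\varsigma=\varsigma_n$, the law of the grand mean is within $1/n$ of $N(0,\varsigma I)$ in total variation, whatever $O$ is. Replace the grand mean in the test by an independent $N(0,\varsigma I)$ vector, integrate it out, and average the result over left rotations of $\Z$. This gives a function $\psi(G)$ with $\pi(0)\le\alpha+o(1)$ and $\inf_\mu\bar\beta(\mu)\le\pi(A)+o(1)$.

If $A\to\infty$ then $\beta^*\to1$ and there is nothing to prove. So suppose $A\le A_0$. Since $S$ is bounded in $L^2$ and asymptotically normal, it can be coupled to some $S'\sim N(0,\sigma^2)$ with $\E|S-S'|\to0$. Among $[0,1]$-valued variables with mean $y$, an upper-tail indicator of $S'$ has the largest correlation with $S'$, namely $\E[S'\mathbf 1\{S'>\sigma z_{1-y}\}]=\sigma J(y)$, where $J:=\Phi'\circ\Phi^{-1}$. As $J$ is uniformly continuous on $[0,1]$, equation \eqref{ode} yields
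\[
\pi'\le\sigma J(\pi)+o(1)\quad\text{uniformly on }[0,A_0].
\]
Fix $\e>0$ and put $\pi_\e(A):=\Phi(-z_{1-\alpha}+\e+(\sigma+\e)A)$. Then $\pi_\e'=(\sigma+\e)J(\pi_\e)$, the function $J(\pi_\e)$ is bounded below on $[0,A_0]$, and $\pi(0)<\pi_\e(0)$ for large $n$. At a first point where $\pi=\pi_\e$, we would have both $\pi'\ge\pi_\e'$ and $\pi'<\pi_\e'$. Hence $\pi<\pi_\e$ on $[0,A_0]$ for large $n$, and we let $\e\to0$.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:power}.} The event $T>t_\alpha$ has the form $\T[\hat g]>\hat t$, and its conditional null probability is between $\alpha-\alpha L^{-1/4}$ and $\alpha$. By Proposition~\ref{prop:spectrum} and Lemma~\ref{lem:sphere}, $\hat t\to\sigma z_{1-\alpha}$ uniformly on $\mathcal E_n$. Lemma~\ref{lem:sphere} also gives $\sqrt N\,t_{\rm KS}\lesssim L^{1/8}$. Passing to a further subsequence, we distinguish two cases.

Suppose first that $A\le L^{1/4}$, and fix a small $\e>0$. The real and imaginary parts of the functions $(x-z)^{-1}$, $z\in\C^+$, span a dense subspace of $C_0(\R)$. So there is a finite sum $f(x)=\Re\sum_kc_k/(x-z_k)$ with $\sup|f-g|\le\e$. Proposition~\ref{prop:shift} gives $\sqrt N(r_\theta-r_0)=As(z)+o_P(1+A)$, and hence
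\[
\T_\theta[f]=\T_0[f]+\frac A2\int fg\,d\rho_\infty+o_P(1+A).
\]
Here $|\frac12\int fg\,d\rho_\infty-\sigma^2|=O(\e)$ and $\E(\T_0[f]-\T_0[g])^2\lesssim\e^2$.

To pass from $f$ to $\hat g$, consider the event $\mathcal B:=\mathcal E_n\cap\{|\T[\hat g]-\T[f]|>\sqrt\e\,(1+A)\}$. On $\mathcal E_n$ the two sets of weights eventually differ by at most $2\e$, so $\P_0(\mathcal B)\le2\exp(-c(1+A)^2/\e)$ by Lemma~\ref{lem:sphere}. Apply \eqref{contig} to the indicator of $\mathcal B$. Its right side is at least $c\min\{(1+A)/\sqrt\e,\sqrt L\}-C(1+A)$. For small $\e$, the probability of $\mathcal B$ under the alternative is therefore at most $\exp(-c/\e)+o(1)$. Letting $\e\to0$, we obtain
\[
\T_\theta[\hat g]=\T_0[g]+A\sigma^2+o_P(1+A),
\]
where $\T_0[g]$ is independent of $\theta$ and converges in law to $N(0,\sigma^2)$. If $A\to\infty$, the test rejects with probability tending to one. If $A$ is bounded, then \eqref{contig} shows that $T_{\rm KS}>t_{\rm KS}$ has vanishing probability. So with probability tending to one, the rejection indicator equals $\mathbf 1\{\T_0[g]+A\sigma^2>\sigma z_{1-\alpha}\}$. Conditioning on $\theta$ gives the claim.

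Now suppose that $A>L^{1/4}$. Since $\sigma>0$, we can fix $z$ with $s(z)\ne0$. Put $\Delta:=1/r_\theta-1/r_0$, so that $|r_\theta-r_0|\ge|r_0|^2|\Delta|/(1+|r_0\Delta|)$. By Proposition~\ref{prop:shift}, $\sqrt N|r_\theta-\hat m_\theta|\ge cL^{1/4}$ with probability tending to one. Summation by parts gives $|r-\hat m|\le T_{\rm KS}\int|x-z|^{-2}dx$. Hence $T_{\rm KS}>t_{\rm KS}$ with probability tending to one, while $\beta^*\to1$.\qed

\subsection{Asymptotic relative efficiency}

Theorem~\ref{thm:opt} shows that earlier tests cannot beat ($\star$). We now measure how far they fall short. Their published power functions have the form of $\beta^*$ with another quantity in place of $\I(\Sigma)$. Following \cite{LJW}, we define the asymptotic relative efficiency (ARE) as the ratio of that quantity to $\I(\Sigma)$.

Let $P_k$ be the $p\times k$ standard Gaussian matrix used by RP, and let $\Delta_k^2:=\delta^\top P_k(P_k^\top\Sigma P_k)^{-1}P_k^\top\delta$. For $\kappa>0$ and $i=1,2$, put $d_i=d_i(\kappa):=\sum_j\{\lambda_j/(\lambda_j+\kappa)\}^i$. Up to factors $1+o(1)$, the quantities for CQ \cite{CQ}, for RP \cite[Theorem 1]{LJW}, and for the ridge test with an isotropic shift \cite[Theorem 2.2]{LAPPW} are
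\[
\I_{\rm CQ}:=\frac1{2\|\Sigma\|_F^2},\qquad
\I_{\rm RP}:=\frac{N-k}{2Nk}\,\frac{\Delta_k^4}{\|\delta\|^4},\qquad
\I_\kappa:=\frac{(1-d_1/p)^2(N-d_2)}{2N\kappa^2d_2}.
\]
In the last formula $d_1<N$, and the ridge penalty is $\kappa(1-d_1/N)$.

\begin{theorem}\label{thm:are}
Assume (\textbf{A}).

(a) For large $n$, we have $\I_\kappa\le\I(\Sigma)$ for all $\kappa$ with $d_1(\kappa)<N$, and $\I_{\rm CQ}/\I(\Sigma)\le\min\{1,\,CV/\|\Sigma\|_F^2\}$.

(b) Suppose that $k/n$ has a limit in $(a,1)$, and that the direction of $\delta$ is uniform and independent of $P_k$. Then
\[
\frac{\I_{\rm RP}}{\I(\Sigma)}\le\frac{p+2n}{3p+2n}+o_P(1).
\]
\end{theorem}

\noindent\textbf{Remarks.} The bound in (b) is below $3/5$, and it tends to $1/3$ when $p/n\to\infty$. It holds even if $k$ is chosen with knowledge of $\Sigma$. The actual losses can be much larger, as we now show.

\begin{example}
Take the spiked model of \cite[Example 1]{LJW} with $s_0=\lfloor N/2\rfloor$ spikes and $p\ge3N$. That is, $s_0$ eigenvalues equal $(p-s_0)/s_0$ and the rest equal $1$. Then (\textbf{A}) holds with $a=3/4$, $b=2$ and $C_0=1$, so $\I(\Sigma)\gtrsim1/p$. The constraint $d_1<N$ forces $\kappa\ge p/(2N)$, and so
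\[
\I_\kappa\le\frac1{2\kappa^2d_2}\le\frac{(1/\kappa+1/\lambda_1)^2}{2s_0}\lesssim\frac N{p^2}.
\]
The same bound holds for $\I_{\rm CQ}=\lim_{\kappa\to\infty}\I_\kappa$. By Proposition~\ref{prop:RP} below, it holds in probability for $\I_{\rm RP}$ when $k/n$ has a limit in $(3/4,1)$. It extends to smaller positive limits because $\Delta_k^2$ increases when columns are added to $P_k$. Thus CQ, RP and the best ridge test all have ARE of order at most $n/p$.
\end{example}

\begin{example}
Let $\lambda_j=j^{-\nu}$ with $\nu>0$, and let $p\ge b'N$ for some $b'>1$. Then (\textbf{A}) holds for every $a\in(0,1)$, so part (b) covers every limit of $k/n$ in $(0,1)$. For $\nu>1/2$ we have $V\asymp n^{1-2\nu}$, and CQ has ARE of order $n^{1-2\nu}$.
\end{example}

The proof of part (b) uses the following form of the equivalence between sketching and ridge regularization. It is proved in Appendix~\ref{app:RP}.

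\begin{proposition}\label{prop:RP}
Let $\I_\kappa^-$ be $\I_\kappa$ with $d_2$ replaced by $d_1$, so that $\I_\kappa^-\le\I_\kappa$. Under the conditions of Theorem~\ref{thm:are}(b), there is a random $\hat\kappa$ with $d_1(\hat\kappa)=k(1+o_P(1))$ and $\I_{\rm RP}=(1+o_P(1))\,\I^-_{\hat\kappa}$.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{thm:are}.} The map $\kappa\mapsto\kappa(N-d_1)$ is increasing on $\{d_1<N\}$. Hence \eqref{MP} gives $\m=1/(N\kappa)$ at $w=-\kappa(N-d_1)$. Differentiating \eqref{MP} gives $\m'=\m^2/(1-d_2/N)$, so the variance of $(\ell-w)^{-1}$ under $\rho$ is $\m'-\m^2=\m^2d_2/(N-d_2)$. By \eqref{cauchy} in Appendix~\ref{app:spectrum},
\[
\int h\,d\rho=0,\qquad\int\frac{h\,d\rho}{\ell-w}=\gamma w\m^3-(1-\gamma)\m^2=-\m^2(1-d_1/p).
\]
The Cauchy--Schwarz inequality now yields $\I(\Sigma)\ge\I_\kappa$. Letting $\kappa\to\infty$ and recalling $\I(\Sigma)\asymp1/V$ completes (a).

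For (b), note that $\I^-_\kappa$ tends to zero at both ends of the interval $\{d_1<N\}$. The derivative of $d_1$ with respect to $\log\kappa$ is $-(d_1-d_2)$. So at a maximizer of $\I^-_\kappa$,
\[
(d_1-d_2)\Big(\frac2{p-d_1}+\frac1{N-d_1}+\frac1{d_1}\Big)=2 .
\]
Put $y:=d_1/N$ and $v:=2+2\gamma$. Using $1/(p-d_1)\le\gamma/(N-d_1)$, we deduce
\[
\frac{d_2}N\le\frac{y(vy-1)}{1+2\gamma y},\qquad 1-\frac{d_2}N\ge\frac{(1-y)(vy+1)}{1+2\gamma y}.
\]
At this maximizer, therefore,
\[
\frac{\I^-_\kappa}{\I(\Sigma)}\le\frac{\I^-_\kappa}{\I_\kappa}=\frac{1-y}y\,\frac{d_2}{N-d_2}\le\frac{vy-1}{vy+1}\le\frac{v-1}{v+1}=\frac{p+2N}{3p+2N}.
\]
Proposition~\ref{prop:RP} finishes the proof.\qed

\section{Conclusion}

For Gaussian data and a shift of uniformly distributed direction, we have found the best asymptotic power available without knowledge of the eigenvectors of $\Sigma$, and an exact test that attains it. The results do not cover $p\le n$ or $p/n\to1$, spectra that violate (\textbf{A}) such as geometric decay, non-Gaussian data, or non-isotropic priors. For $p<n$, the last two extensions are treated within the shrinkage class in \cite{RL}. The logarithmic tuning in ($\star$) was chosen to keep the proofs simple. It does not affect the exactness of the level, but we have not studied finite-sample power numerically.

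\appendix
\section{Matrix and concentration inequalities}\label{app:ineq}

For a nonnegative vector $f\in\R^p$, let $Q_f:=\X^\top\operatorname{diag}(f)\X$. Products of such vectors are taken coordinatewise.

\begin{lemma}\label{lem:wishart}
We have $Q_f-\sum_jf_j\prec\sqrt N\|f\|+N\max_jf_j$. If $f$ is nonincreasing and $N_1:=\lfloor bN\rfloor$, then also $Q_f^{-1}\prec1/\sum_{j\ge N_1}f_j$.
\end{lemma}

\begin{proof}
For a unit vector $v$ and $y>0$, \cite[Lemma 1]{LM} shows that $|v^\top Q_fv-\sum_j f_j|$ exceeds $2\|f\|\sqrt y+2y\max_j f_j$ with probability at most $2\exp(-y)$. A union bound over a $1/4$-net of at most $9^N$ points gives the first claim.

For the second, split the rows of $\X$ into consecutive blocks of size $N_1$, and let $W_i$ be the Gram matrix of the $i$th full block. Then $\lambda_{\min}(Q_f)\ge\sum_if_{iN_1}\lambda_{\min}(W_i)$ and $\sum_if_{iN_1}\ge N_1^{-1}\sum_{j\ge N_1}f_j$. By convexity of negative powers, it suffices to show $W_1^{-1}\prec1/N$. This follows from \cite[Proposition 10.4]{HMT}, which states that for $N_1\ge N+4$ and $y\ge1$,
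\[
\P\Big(\|W_1^{-1}\|^{1/2}\ge\frac{\exp(1)\,y\sqrt{N_1}}{N_1-N+1}\Big)\le y^{-(N_1-N+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $u$ be a uniform unit vector in $\R^N$, let $f,f'\in\R^N$ be fixed, and let bars denote averages over coordinates. Then
\[
\E\,\T[f]\T[f']=\frac N{2(N+2)}\big(\overline{ff'}-\bar f\,\bar f'\big),\qquad
\P(|\T[f]|>y)\le2\exp\Big(-\frac{cy^2}{\max_if_i^2}\Big).
\]
If the $f_i$ are uniformly bounded and $\overline{f^2}-\bar f^2\to2\sigma^2$, then $\T[f]$ converges in law to $N(0,\sigma^2)$. Finally, $\P(\sqrt N\,T_{\rm KS}>y)\lesssim y^{-2}+N^{-1}$.
\end{lemma}

\begin{proof}
The covariance follows from $\E u_i^2u_k^2=(1+2\cdot\mathbf 1\{i=k\})/(N(N+2))$. The tail bound is L\'evy's concentration inequality, since $\T[f]$ is centered and $\sqrt N\max_i|f_i|$-Lipschitz on the sphere. For the last two claims, write $u_i^2=\chi_i/\sum_k\chi_k$ with independent $\chi^2_1$ variables. Then apply Lindeberg's theorem and Kolmogorov's maximal inequality, respectively.
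\end{proof}

We also use eigenvalue interlacing. A perturbation of rank at most two, or the deletion of one row and the matching column, changes the eigenvalue counting function of a symmetric matrix by at most two. It therefore changes the trace of the resolvent at $z$ by at most $C/\Im z$. Changing one column of $\Z$ perturbs $G$ by rank at most two. Hence, using the Efron--Stein inequality for the second bound,
\begin{equation}\label{interlace}
|\hat m_\theta(z)-\hat m_0(z)|\le\frac C{N\Im z},\qquad \E_0|\hat m(z)-\E_0\hat m(z)|^2\le\frac C{N(\Im z)^2}.
\end{equation}
Finally, let $G_{\rm t}:=Q_f$ with $f_j=\lambda_j\mathbf 1\{j>j_0\}$, and put $\zeta:=\|G_{\rm t}-t\|/\sqrt N$. Lemma~\ref{lem:wishart} gives $\zeta\prec1$. The matrix $G_0-G_{\rm t}$ is positive semidefinite with rank at most $j_0$, so under $\P_0$,
\begin{equation}\label{bulk}
-\zeta\le x_1\le x_{N-j_0}\le\zeta .
\end{equation}

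\section{Proof of Proposition~\ref{prop:spectrum}}\label{app:spectrum}

\subsection{The rescaled Mar\v cenko--Pastur equation}

Put $\tl_j:=\sqrt N\lambda_j$, so that $\sum_{j>bN}\tl_j^2=N$ and $\sum_{j>j_0}\tl_j^2\lesssim N$. The function $m_n(z):=\sqrt N\,\m(t+\sqrt Nz)$ is the Stieltjes transform of the rescaled law $\rho_n$. It solves $\Psi(m_n(z))=z$, where
\[
\Psi(m):=-\frac1m+\frac1N\sum_j\frac{\tl_j}{1+\tl_jm}-\frac t{\sqrt N}.
\]

\begin{lemma}\label{lem:stab}
On $\mathcal M:=\{m\in\C^+:\Im\Psi(m)>0\}$, we have $|m|+|m\Psi(m)|\le C$ and
\[
|m_1-m_2|\,(\Im m_1+\Im m_2)^2\le C\,|\Psi(m_1)-\Psi(m_2)| .
\]
\end{lemma}

\begin{proof}
Let $\varphi_j(m):=\tl_jm/(1+\tl_jm)$. Since $\Im\Psi=|m|^{-2}\Im m\,(1-N^{-1}\sum_j|\varphi_j|^2)$, we have $\sum_j|\varphi_j|^2<N$ on $\mathcal M$. Fix $K_1$ with $bK_1^2>(1+K_1)^2$. If $\tl_j|m|\ge K_1$ for some $j>bN$, the first $j$ terms of this sum already exceed $N$. So $\tl_j|m|<K_1$ for all $j>bN$. These indices contribute at least $N|m|^2/(1+K_1)^2$ to the sum, whence $|m|\le1+K_1$. The identity
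\[
m\Psi(m)=-1+\frac1N\sum_{j\le j_0}\varphi_j-\frac mN\sum_{j>j_0}\tl_j\varphi_j
\]
and the Cauchy--Schwarz inequality then bound $m\Psi(m)$. Next,
\[
\Psi(m_1)-\Psi(m_2)=\frac{m_1-m_2}{m_1m_2}\Big(1-\frac1N\sum_j\varphi_j(m_1)\varphi_j(m_2)\Big).
\]
The real part of the bracket is at least $\frac1{2N}\sum_j|\varphi_j(m_1)-\overline{\varphi_j(m_2)}|^2$. Since $\Im\varphi_j(m)\ge\tl_j\Im m/(1+K_1)^2$ for $j>bN$, this is at least $c(\Im m_1+\Im m_2)^2$.
\end{proof}

The lemma gives $|m_n(z)|\le C/(1+|z|)$ and $|\Im m_n(z_1)-\Im m_n(z_2)|^3\le C|z_1-z_2|$. The interior gradient estimate for the harmonic function $\Im m_n$ yields $|m_n'(z)|\le C(\Im z)^{-2/3}$. Integrating, we see that $m_n$ is H\"older continuous of order $1/3$ on the closed half-plane, uniformly in $n$. (This exponent is familiar from Biane's work on free convolution \cite{Biane}.) In particular, $\rho_n$ has density $\Im m_n/\pi$. Define
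\[
s_n(z):=(\gamma z+\tau)m_n(z)^3-(1-\gamma)m_n(z)^2,\qquad g^{(n)}(x):=\sqrt N\,h\big(t+\sqrt Nx,\ m_n(x)/\sqrt N\big).
\]
Explicitly, $g^{(n)}=(\gamma x+\tau)\{3(\Re m_n)^2-(\Im m_n)^2\}-2(1-\gamma)\Re m_n$. Thus $\Im s_n=g^{(n)}\Im m_n$ on $\R$, $|g^{(n)}(x)|\le C/(1+|x|)$, and $|s_n(z)|\le C/(1+|z|)^2$. Cauchy's formula and the definition \eqref{info} give
\begin{equation}\label{cauchy}
\int\frac{g^{(n)}d\rho_n}{x-z}=s_n(z),\qquad\int g^{(n)}d\rho_n=0,\qquad\I(\Sigma)=\frac12\int(g^{(n)})^2d\rho_n .
\end{equation}

By the Arzel\`a--Ascoli theorem, along a subsequence $\gamma$ and $\tau$ converge, and $m_n\to m$ and $g^{(n)}\to g$ uniformly. Let $d\rho_\infty:=\Im m(x)\,dx/\pi$. Dominated convergence gives all of part (a) except $\sigma>0$. We show below that $\Im m(\ii)>0$. Granting this, $\sigma=0$ would imply $s\equiv0$, and hence $(\gamma_\infty\ii+\tau_\infty)m(\ii)=1-\gamma_\infty>0$. This is impossible, because the left side is either zero or has argument in $(0,3\pi/2)$.

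\subsection{The empirical spectrum and the weights}

Let $\mathcal D:=\{z:|z|\le L^3,\ \Im z\ge L^{-3}\}$, and let $\e_N$ denote any quantity bounded by $N^{-1/2}L^C$ uniformly on $\mathcal D$. Put $\bar m:=\E_0\hat m(z)$. By \eqref{bulk}, $\Im\bar m\ge c\Im z/(1+|z|)^2$. It follows that $|1+\tl_j\bar m|\ge\max\{\tl_j\Im\bar m,\ \Im\bar m/|\bar m|\}\ge(1+\tl_j)L^{-C}$.

Let $\xi_j\in\R^N$ be the $j$th row of $\X$, and $a_j:=\xi_j^\top\Res\xi_j/N$. Gaussian integration by parts in $\xi_j$ gives
\[
(1+\tl_j\bar m)\,\E a_j=\bar m-\tl_j\eta_j,\qquad \eta_j:=\E\big[(\hat m-\bar m)a_j+N^{-2}\xi_j^\top\Res^2\xi_j\big].
\]
By \eqref{interlace}, $\eta_j=\e_N$ for all $j$. For $j\le j_0$ we have $\tl_j\xi_j\xi_j^\top/N\preceq(G-t)/\sqrt N+\zeta$. Hence for $l=1,2$,
\[
\tl_j|\xi_j^\top\Res^l\xi_j|/N\le\max_i\frac{x_i+\zeta}{|x_i-z|^l}\prec L^C,
\]
and so $\tl_j\eta_j=\e_N$ for these $j$. Together, these bounds give $N^{-1}\sum_j\tl_j^2|\eta_j|/|1+\tl_j\bar m|=\e_N$. Now take expectations in the identity $N^{-1}\sum_j\tl_ja_j=1+(z+t/\sqrt N)\hat m$ and divide by $\bar m$. The result is $\Psi(\bar m)=z+\e_N$. Thus $\bar m\in\mathcal M$ for large $n$, and Lemma~\ref{lem:stab} gives $\bar m-m_n(z)=\e_N$. In particular $\Im m(\ii)>0$.

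For a large constant $K_0$, let $\mathcal E_n$ be the event that
\[
\sup_{\mathcal D}|\hat m-m_n|\le L^{-10}\qquad\text{and}\qquad -K_0\le x_{k_0}\le x_{2k_0}\le K_0 .
\]
Both transforms are $L^6$-Lipschitz on $\mathcal D$. Chebyshev's inequality on a net of $L^C$ points, together with \eqref{interlace}, \eqref{bulk} and interlacing, shows that $\inf_\theta\P_\theta(\mathcal E_n)\to1$. On $\mathcal E_n$ we have $\hat m(z)\to m(z)$ for each $z\in\C^+$, which gives the convergence of $N^{-1}\sum_if(x_i)$ for $f\in C_0(\R)$.

It remains to treat the weights on $\mathcal E_n$. Let $\tilde d:=d/\sqrt N\le2K_0$ and $y:=\max\{\tilde d,L^{-3}\}$. Then $C\ge\Im\hat m(x_{k_0}+\ii y)\ge k_0/(2Ny)$, which forces $\tilde d\ge c/L$. If $|x_i-x_{k_0}|\le\tilde dL^2$, then $z_i:=x_i+\ii\tilde d/L$ lies in $\mathcal D$. Hence $|\hat m(z_i)-m_n(x_i)|\lesssim L^{-1/3}$, and both terms are $O(1/(1+|x_i|))$. This gives $|\hat g_i-g^{(n)}(x_i)|\lesssim L^{-1/3}$. For the other indices, $\hat g_i=0$ and $|x_i|\ge cL$, so $|g^{(n)}(x_i)|\lesssim1/L$. Since $\sigma>0$, the weights are not all equal for large $n$. This proves (b).\qed

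\section{Proof of Proposition~\ref{prop:shift}}\label{app:shift}

The first three claims follow from Lemma~\ref{lem:sphere}, Proposition~\ref{prop:spectrum} and \eqref{interlace}. Put $w:=t+\sqrt Nz$ and $K:=I-W(W^\top W-w)^{-1}W^\top$. The Schur complement formula gives
\begin{equation}\label{schur}
\sqrt N/r=Z^\top KZ-w,\qquad KZ=\Z\Res e/r .
\end{equation}
The matrix $K$ has $p-n$ eigenvalues equal to one. The others have modulus at most $|w|/\Im w\lesssim\sqrt{p/N}$, so $\|K\|_F^2\lesssim p$. Also $\tr K=p-n-w\tr(W^\top W-w)^{-1}$, and interlacing gives
\begin{equation}\label{trK}
\tr K/p=1-\gamma-(\gamma z+\tau)\hat m_0+o(1)
\end{equation}
with a deterministic error bound. Since $t\lesssim\sqrt p$, we have $\|\Res^*G\Res\|\lesssim\sqrt p$, so $\|KZ_0\|^2=O_P(\sqrt p)$. By \eqref{schur},
\[
\sqrt N(1/r_\theta-1/r_0)=\theta^\top K\theta+2\theta^\top KZ_0=A\,\frac{\tr K}p+O_P(Ap^{-1/2})+O_P(\sqrt A\,p^{-1/4}),
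\]
where we used the second moments of linear and quadratic forms in $\theta$. Now apply \eqref{trK}.\qed

\section{Proof of Proposition~\ref{prop:score}}\label{app:score}

All expectations in this appendix are under $\P_0$. We first find a bounded representation of the score. We then show that its weights decay at infinity and cannot oscillate, and finally we identify their limit.

\subsection{A bounded representation}

For a vector field $U(\X)\in\R^{p\times N}$, let $\dv(U):=\tr(\X^\top U)-\operatorname{div}U$. Gaussian integration by parts states that $\E[\partial_UF]=\E[F\,\dv(U)]$. Taking $F$ to be a smooth compactly supported function of $G$, we obtain the following principle:
\begin{equation}\label{principle}
\text{if }\partial_UG=\partial_{U'}G,\text{ then }\E[\dv(U)\mid G]=\E[\dv(U')\mid G].
\end{equation}
Let $\lambda_*:=\lambda_{j_0}\lesssim N^{-1/2}$ and $\omega_j:=\min(\lambda_j,\lambda_*)^2/\lambda_j$. Then $\omega_j\le\min(\lambda_j,\lambda_*)$ and $\sum_j\omega_j^2\le\sum_j\lambda_j\omega_j\lesssim1$. We also write $\omega$ for $\operatorname{diag}(\omega)$. Put $Q:=\X^\top\X$ and $M:=Q_{\lambda\omega}$. Lemma~\ref{lem:wishart} gives
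\[
Q\prec p,\qquad M\prec1,\qquad M^{-1}\prec1,\qquad Q_\omega-\tr\omega\prec\sqrt N,\qquad Q_\omega\prec\sqrt p .
\]
Moreover $Q_{\omega^2}\preceq M$, $Q_{\lambda\omega^2}\preceq\lambda_*M$, and both $Q_{\lambda\omega^3}$ and $Q_{\lambda^2\omega^2}$ are $\preceq\lambda_*^2M$. All fields below are polynomials in $\X$ and $M^{-1}$. For large $n$ they have enough moments to justify the integration by parts, as one sees by first replacing $M^{-1}$ with $(M+\e)^{-1}$.

For an $N\times N$ matrix $D$, define the field $\V_D:=\omega\X M^{-1}D$, and let $\partial_D$ be the derivative along it. Then
\[
\partial_DQ_f=Q_{f\omega}M^{-1}D+(Q_{f\omega}M^{-1}D)^\top,\qquad\text{and in particular}\quad\partial_DG=D+D^\top .
\]
Writing $\Lip(\cdot):=\sup_{\|D\|\le1}\|\partial_D\,\cdot\,\|$, we get
\[
\Lip(Q)\prec\sqrt p,\qquad\Lip(M^{-1})\prec N^{-1/2},\qquad\Lip(Q_\omega)\prec1,\qquad\Lip(Q_{\lambda\omega^2})\prec N^{-1}.
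\]

The maps $Y\mapsto P_1YP_2$ and $Y\mapsto P_1Y^\top P_2$ have traces $\tr P_1\tr P_2$ and $\tr(P_1^\top P_2)$. Consequently, differentiating the factor $Q_f$ in a field $\omega\X M^{-1}P_1Q_fP_2$ contributes
\begin{equation}\label{trace}
\tr(P_1^\top M^{-1}Q_{f\omega}P_2)+\tr(M^{-1}P_1Q_{f\omega})\tr P_2
\end{equation}
to its divergence. Using this and $d(M^{-1})=-M^{-1}(dM)M^{-1}$, we find for constant $D$ that $\dv(\V_D)=\tr(\Xi D)$ and $\dv(\V_{QD})=p\sqrt N\tr(BD)$, where
\begin{align*}
\Xi&:=\{Q_\omega-\tr\omega+\tr(M^{-1}Q_{\lambda\omega^2})\}M^{-1}+M^{-1}Q_{\lambda\omega^2}M^{-1},\\
B&:=\{\Xi Q-M^{-1}Q_\omega-\tr(M^{-1}Q_\omega)\}/(p\sqrt N).
\end{align*}
The bounds above, the product rule and $N\le p$ give
\begin{equation}\label{Bbounds}
\Xi\prec\sqrt N,\qquad\Lip(\Xi)\prec1,\qquad B\prec1,\qquad\Lip(B)\prec N^{-1/2}.
\end{equation}

The field $\Sigma^{-1}\X ee^\top$ has $\dv=2p\tilde S$, and it moves $G$ at the same velocity $Qee^\top+ee^\top Q$ as $\V_{Qee^\top}$. By \eqref{principle}, $S=\frac{\sqrt N}2e^\top\E[B\mid G]e$. Since $B(\X O)=O^\top B(\X)O$ for orthogonal $O$, we have $\E[B\mid G]=\sum_ig_iv_iv_i^\top$, where the $g_i$ depend only on the eigenvalues. This is the claimed form of $S$, and $\max_i|g_i|\prec1$ follows from \eqref{Bbounds}.

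Next, $N\bar g=\E[\dv(\V_Q)\mid G]/(p\sqrt N)$, which has mean zero. We use the standard bound $\E\,\dv(U)^2\le\E\|U\|_F^2+\E\|\nabla U\|_F^2$ \cite[\S1.3]{Nualart}. Here $\|\V_Q\|_F^2\prec Np^2$, and
\[
d\V_Q=\omega(d\X)M^{-1}Q+\omega\X M^{-1}\{dQ-(dM)M^{-1}Q\}.
\]
As a linear map of $d\X$, the first term has squared Frobenius norm $\|\omega\|_F^2\|M^{-1}Q\|_F^2\prec Np^2$. The second has rank at most $N^2$ and operator norm $\prec\|\X\|+p\|\Sigma\omega\X\|\prec p/\sqrt N$. Hence $\E\,\dv(\V_Q)^2\lesssim Np^2$, and $\E\bar g^2\lesssim N^{-2}$.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:decay}
We have $\max_i|x_ig_i|\prec1$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the first $j_0$ coordinates, and let $Q_\Pi:=\X^\top\Pi\X\prec N$. For a constant symmetric $D$, the fields
\[
U_1:=\V_{QD(G-t)},\qquad U_2:=\Pi\X DQ+\V_{(G_{\rm t}-t)DQ}
\]
both move $G$ at velocity $QD(G-t)+(G-t)DQ$. By \eqref{trace},
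\begin{align*}
\dv(U_1)&=p\sqrt N\tr\{BD(G-t)\}-(N+1)\tr(QD),\\
\dv(\Pi\X DQ)&=\tr(Q_\Pi DQ)-j_0\tr(DQ)-(N+1)\tr(DQ_\Pi).
\end{align*}
Suppose that $D=vv^\top$ for a unit vector $v$. Then the second line is $\prec Np$, uniformly in $v$. The remaining part of $\dv(U_2)$ is $\tr\{\Xi(G_{\rm t}-t)DQ\}\prec Np$ minus two expressions of the form \eqref{trace}. In each of these, $P_1$ or $P_2$ has rank one, so the expression is at most $(N+1)\|M^{-1}\|\|Q_{f\omega}\|\|P_1\|\|P_2\|$. Differentiating $G_{\rm t}$, for which $Q_{f\omega}\preceq M$, thus contributes $\prec Np$. Differentiating $Q$ contributes $\prec N\sqrt p\sqrt N\le Np$.

The identity \eqref{principle} for $U_1$ and $U_2$ is linear in $D$, so after conditioning on $G$ we may take $D=v_iv_i^\top$. It then gives $\max_i|p\sqrt Ng_i(\ell_i-t)|\prec Np$.
\end{proof}

\begin{lemma}\label{lem:energy}
The quantity $\mathfrak E:=N^{-2}\sum_{i\ne k}|g_i-g_k|/|x_i-x_k|$ has bounded expectation.
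\end{lemma}

\begin{proof}
For a constant antisymmetric matrix $J$, put $D:=(GJ-JG)/2$ and $U:=\X J-\V_D$. Then $\partial_UG=0$. We have $\dv(\X J)=0$, and by \eqref{trace} the dependence of $D$ on $G$ contributes only multiples of $\tr J=0$ to the divergence. Thus $\dv(U)=-\tr(\Xi D)$.

Apply \eqref{principle} to $U$ multiplied by an entry of $B$, comparing it with the zero field. This gives $\E[\partial_UB\mid G]=\E[\dv(U)B\mid G]$. The derivative of $B$ along $\X J$ is $BJ-JB$, and so
\[
\E[BJ-JB\mid G]=\E[\partial_DB-\tr(\Xi D)B\mid G].
\]
By linearity we may take $J=v_iv_k^\top-v_kv_i^\top$, for which $D=(\ell_i-\ell_k)(v_iv_k^\top+v_kv_i^\top)/2$. The $(i,k)$ entry of the identity, in the basis $(v_i)$, gives
\[
\frac{|g_i-g_k|}{|\ell_i-\ell_k|}\le\E\big[\Lip(B)+(|\Xi_{ik}|+|\Xi_{ki}|)\,|B_{ik}|\ \big|\ G\big].
\]
Summing, we get $\E\,\mathfrak E\le N^{-3/2}\,\E[N^2\Lip(B)+2\|\Xi\|_F\|B\|_F]$, which is bounded by \eqref{Bbounds}.
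\end{proof}

\subsection{Identification of the limit}

Fix $z\in\C^+$, and put $\hat s(z):=N^{-1}\sum_ig_i/(x_i-z)=\E[N^{-1}\tr(B\Res)\mid G]$. We claim that $\hat s(z)\to s(z)$ in probability.

Resampling one column of $\X$ changes $\Res$, $M^{-1}$ and each $Q_f$ by a matrix of rank at most two. The two random scalars in $B$, namely $\tr(M^{-1}Q_{\lambda\omega^2})$ and $\tr(M^{-1}Q_\omega)$, therefore change by $\prec N^{-1/2}$ and $\prec\sqrt p$. It follows that $B$ changes by $\prec1$ in nuclear norm, and that $\tr(B\Res)$ changes by $\prec1$. The Efron--Stein inequality gives $\operatorname{Var}\hat s\lesssim1/N$.

For the mean, we compute $\E[Sr]$ in two ways. By Lemma~\ref{lem:sphere}, the bounds $\E\bar g=0$ and $\E\bar g^2\lesssim N^{-2}$, and \eqref{interlace},
\[
\sqrt N\,\E[Sr]=\frac N2\,\E[\bar g\hat m]+\frac N{N+2}\,\E[\hat s-\bar g\hat m]=\E\hat s+o(1).
\]
On the other hand, $\E[Sr]=\E[\tilde Sr]=\E[\Delta_Zr]/(2p)$, where $\Delta_Z$ is the Laplacian in $Z$. By \eqref{schur},
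\[
\Delta_Zr=-2N^{-1/2}r^2\tr K+8N^{-1}r\,e^\top\Res G\Res e .
\]
Since $\|\Res G\Res\|\lesssim\sqrt p$, equation \eqref{trK} and bounded convergence give $\sqrt N\,\E[Sr]\to-m^2q=s$. This proves the claim.

We finish with a Young measure argument. Since $\max_i|g_i|\prec1$, it is enough to show that $N^{-1}\sum_i(g_i-g(x_i))^2\to0$ in probability. Suppose not. By Lemmas~\ref{lem:decay} and~\ref{lem:energy} and a diagonal argument, there are then constants $\e,K_2>0$, a subsequence, and one outcome for each $n$ in it, such that
\[
\frac1N\sum_i(g_i-g(x_i))^2\ge\e,\qquad|g_i|\le\frac{K_2}{1+|x_i|},\qquad\mathfrak E\le K_2,
\]
while $\hat m\to m$ and $\hat s\to s$ on a countable dense subset of $\C^+$. Let $\varpi$ be a vague limit point of the empirical measures of the pairs $(x_i,g_i)$ on $\R\times[-K_2,K_2]$. Its first marginal is $\rho_\infty$, and $\int y(x-z)^{-1}d\varpi(x,y)=s(z)$. By lower semicontinuity,
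\[
\iint\frac{|y-y'|}{|x-x'|}\,d\varpi(x,y)\,d\varpi(x',y')\le K_2 .
\]
Fix rationals $y_1<y_2$. Suppose that the first marginals of $\varpi$ restricted to $\{y\le y_1\}$ and to $\{y\ge y_2\}$ both have density at least some $c>0$ on a bounded set $E$ of positive Lebesgue measure. Then the double integral is at least
\[
c^2(y_2-y_1)\int\frac{|E\cap(E+v)|}{|v|}\,dv=\infty,
\]
because $|E\cap(E+v)|\to|E|$ as $v\to0$. So no such set exists, and $\varpi$ is carried by the graph of a function. By uniqueness of Stieltjes transforms, this function equals $g$ almost everywhere with respect to $\rho_\infty$. The bound on $|g_i|$ makes large $|x_i|$ negligible, so $N^{-1}\sum_i(g_i-g(x_i))^2\to\int(y-g(x))^2d\varpi=0$. This is a contradiction.\qed

\section{Proof of Proposition~\ref{prop:RP}}\label{app:RP}

Let $\xi_j\in\R^k$ now denote the rows of $P_k$. Put $H:=P_k^\top\Sigma P_k$, $H_j:=H-\lambda_j\xi_j\xi_j^\top$ and $\hat\kappa:=1/\tr H^{-1}$. Let $t_*:=\sum_{j>bN}\lambda_j$, so that $t_*\ge V/\lambda_*\gtrsim N\lambda_*$. Regard $P_k$ as $k$ columns of $\X$. Lemma~\ref{lem:wishart} then gives $H^{-1}\prec1/t_*$ and $H_j^{-1}\prec1/t_*$, uniformly in $j$. It also gives $\sum_{j>j_0}\lambda_j\xi_j\xi_j^\top\prec t_*$, and the norm of this matrix bounds the $k-j_0\gtrsim N$ smallest eigenvalues of $H$. Hence $\hat\kappa\prec t_*/N$ and $1/\hat\kappa\prec N/t_*$.

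Put $q_j:=\xi_j^\top H_j^{-1}\xi_j$. Given $H_j$, it has mean $\tr H_j^{-1}$ and variance $2\|H_j^{-1}\|_F^2\prec N/t_*^2$. By interlacing, $0\le\tr H_j^{-1}-\tr H^{-1}\le\|H_j^{-1}\|$. Therefore $\E|\hat\kappa q_j-1|\lesssim N^{-1/2}$ uniformly in $j$. The Sherman--Morrison formula gives $\xi_j^\top H^{-1}\xi_j=q_j/(1+\lambda_jq_j)$, so
\[
\Big|\xi_j^\top H^{-1}\xi_j-\frac1{\lambda_j+\hat\kappa}\Big|\le\frac{|\hat\kappa q_j-1|}{\lambda_j+\hat\kappa}.
\]
With probability tending to one, $\lambda_j+\hat\kappa\asymp\lambda_j+t_*/N$ for all $j$. We sum the last display over $j$, once with weights $\lambda_j$ and once without, and apply Markov's inequality. With $\mathcal A:=P_kH^{-1}P_k^\top$, this yields
\[
k=(1+o_P(1))\,d_1(\hat\kappa),\qquad\tr\mathcal A=(1+o_P(1))\,\frac{p-d_1(\hat\kappa)}{\hat\kappa}.
\]
Since $k/p\le1/b$, all singular values of $P_k$ are of order $\sqrt p$ with probability tending to one. Hence $\|\mathcal A\|/\tr\mathcal A=O_P(\hat\kappa\|H^{-1}\|)=O_P(1/N)$. Chebyshev's inequality for the uniform direction of $\delta$ now gives $\Delta_k^2/\|\delta\|^2=(1+o_P(1))\tr\mathcal A/p$. Substituting into the definition of $\I_{\rm RP}$ proves the proposition.\qed

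\begin{thebibliography}{99}\small
\bibitem{BS} Z. Bai and H. Saranadasa. Effect of high dimension: by an example of a two sample problem. \emph{Statist. Sinica} 6, 1996.
\bibitem{CQ} S. X. Chen and Y.-L. Qin. A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann. Statist.} 38, 2010.
\bibitem{SD} M. S. Srivastava and M. Du. A test for the mean vector with fewer observations than the dimension. \emph{J. Multivariate Anal.} 99, 2008.
\bibitem{LJW} M. E. Lopes, L. Jacob and M. J. Wainwright. A more powerful two-sample test in high dimensions using random projection. arXiv:1108.2401, 2011.
\bibitem{Thulin} M. Thulin. A high-dimensional two-sample test for the mean using random subspaces. \emph{Comput. Statist. Data Anal.} 74, 2014.
\bibitem{RAPTT} R. Srivastava, P. Li and D. Ruppert. RAPTT: an exact two-sample test in high dimensions using random projections. \emph{J. Comput. Graph. Statist.} 25, 2016.
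\bibitem{CRPT} Y. Ouyang, R. Peng, W. Xu and T. Qiu. Random projection tests via Cauchy combination for two-sample mean. arXiv:2609.11624, 2026.
\bibitem{CPPW} L. S. Chen, D. Paul, R. L. Prentice and P. Wang. A regularized Hotelling's $T^2$ test for pathway analysis in proteomic studies. \emph{J. Amer. Statist. Assoc.} 106, 2011.
\bibitem{LAPPW} H. Li, A. Aue, D. Paul, J. Peng and P. Wang. An adaptable generalization of Hotelling's $T^2$ test in high dimension. \emph{Ann. Statist.} 48, 2020. Numbering as in arXiv:1609.08725.
\bibitem{LAP} H. Li, A. Aue and D. Paul. High-dimensional general linear hypothesis tests via non-linear spectral shrinkage. arXiv:1810.02043, 2018.
\bibitem{RL} B. D. Robinson and V. Latimer. Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006, 2025; revised 2026.
\bibitem{Lauter} J. L\"auter. Exact $t$ and $F$ tests for analyzing studies with multiple endpoints. \emph{Biometrics} 52, 1996.
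\bibitem{Langsrud} \O. Langsrud. Rotation tests. \emph{Stat. Comput.} 15, 2005.
\bibitem{LW} O. Ledoit and M. Wolf. Analytical nonlinear shrinkage of large-dimensional covariance matrices. \emph{Ann. Statist.} 48, 2020.
\bibitem{FLY} J. Fan, Y. Liao and J. Yao. Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 2015.
\bibitem{LPJBT} D. LeJeune, P. Patil, H. Javadi, R. G. Baraniuk and R. J. Tibshirani. Asymptotics of the sketched pseudoinverse. arXiv:2211.03751, 2022.
\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.
\bibitem{SB} J. W. Silverstein and Z. D. Bai. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem{LM} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.
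\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp. Finding structure with randomness. \emph{SIAM Rev.} 53, 2011.
\bibitem{Biane} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46, 1997.
\end{thebibliography}

\end{document}
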